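\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fct}[thm]{Fact}
\newtheorem{prb}[thm]{Problem}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{exm}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\ind}{\mathrel{\perp\!\!\!\perp}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ph}{\varphi}
\newcommand{\fC}{\mathfrak C}
\newcommand{\cU}{\mathcal U}
\DeclareMathOperator{\tp}{tp}
\DeclareMathOperator{\rad}{rad}

\title{Minimal extensions in categorical metric structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove a Riesz lemma for elementary extensions: for every non-separably categorical continuous theory there is $\eta>0$ such that any proper elementary extension of a model contains a point at distance at least $\eta$ from that model. We then analyze the separable models of such a theory, assuming neither a linear structure nor a strongly minimal set. Each of them is approximately $\aleph_0$-saturated or is prime over the prime model and finitely many points. Either all models are prime over Morley sequences in one type, so that at most countably many are separable, or the theory is strongly finitely based and its unsaturated separable models are finite towers of minimal extensions.
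\end{abstract}

\maketitle

\section{Introduction}

This work is part of the search for a Baldwin--Lachlan theory of metric structures. Let $T$ be a complete theory in a countable continuous language, with non-compact models. One calls $T$ \emph{non-separably categorical} if it has only one model, up to isomorphism, in some uncountable density character. It then has only one in each of them \cite{BY05,SU11}. The large models of $T$ are thus classified by a cardinal. What classifies the separable ones?

In classical logic the answer is a dimension. The countable models of an uncountably categorical theory form a chain of minimal extensions, running from the prime model to the saturated one \cite{Mor67,BL71}. It is natural to hope for the same here.

\begin{prb}\label{prb}
Let $T$ be non-separably categorical. Are its separable models classified by a dimension with values in $\{0,1,\dots,\omega\}$? In particular, is their number always $1$ or $\aleph_0$?
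\end{prb}

The classical proof rests on a strongly minimal set, and Hilbert space already has none. For expansions of Banach spaces, Shelah and Usvyatsov \cite{SU19} found a substitute. They showed that every non-separable model is prime over a Morley sequence which is the orthonormal basis of a Hilbert space, and they proposed the separable models as the next step.

A general metric structure has no linear structure to fall back on, and it is not clear in advance that dimension must be discrete at all. Hilbert modules over a separable $\mathrm{II}_1$ factor show what could go wrong. There is one such module in each uncountable density, but the separable ones are classified by a real parameter, and a module can be enlarged by an arbitrarily small amount. Our first theorem says that the models of a categorical theory can never be enlarged by arbitrarily small amounts.

\begin{thm}\label{gap}
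Let $T$ be non-separably categorical. There is $\eta>0$ such that whenever $M\prec N$ are distinct models of $T$, some $a\in N$ satisfies $d(a,M)\ge\eta$.
\end{thm}

For Banach spaces this is Riesz's lemma. It fails for $\aleph_0$-stable theories in general: an atomless probability algebra can be extended by splitting a set of tiny measure.

The second theorem describes the separable models. Its terms are explained below.

\begin{thm}\label{main}
Let $T$ be non-separably categorical, with prime model $M_0$.
\begin{enumerate}
\item[(I)] Suppose that every proper pair of models of $T$ is thick. Then there is a type $p$ over $M_0$ such that every model of $T$ is prime over $M_0$ and a Morley sequence in $p$. The separable models form a chain $M_0\prec M_1\prec\dots\prec M_\omega$, possibly with repetitions, and $M_\omega$ is approximately $\aleph_0$-saturated.
\item[(II)] Suppose that some proper pair is thin. Then $T$ is strongly finitely based, and every separable $N\succ M_0$ is approximately $\aleph_0$-saturated or is a thin extension of $M_0$. In the latter case $N$ is reached from $M_0$ by finitely many minimal extensions, is prime over $M_0$ and a finite tuple, and is determined up to isomorphism by the theory of the pair $(N,M_0)$ with constants for $M_0$.
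\end{enumerate}
\end{thm}

The following consequences do not mention pairs.

\begin{cor}\label{cor}
Let $T$ be non-separably categorical.
\begin{enumerate}
\item Every separable model of $T$ is approximately $\aleph_0$-saturated or is prime over the prime model and finitely many points.
\item If $T$ is not strongly finitely based, then it has at most countably many separable models.
\item If $T$ has more than two separable models, then some model of $T$ has a minimal extension.
\end{enumerate}
\end{cor}

A \emph{pair} $(N,M)$ consists of models $M\prec N$, and is \emph{proper} if $M\ne N$. A proper extension is \emph{minimal} if no elementary submodel lies strictly between $M$ and $N$. A pair is \emph{thick} if, in some elementary extension of the pair, the large model contains an infinite sequence of distinct points that is indiscernible over the small model. Otherwise it is \emph{thin}. A stable theory is \emph{strongly finitely based} \cite{BBH14} if types over a model converge in distance whenever their canonical bases converge.

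\begin{exm}
A pair of Hilbert spaces, or of vector spaces over a finite field, is thin exactly when the codimension is finite. These theories fall under (II). For algebraically closed fields, and for vector spaces over $\mathbb Q$, all proper pairs are thick. These fall under (I).
\end{exm}

We do not solve Problem \ref{prb} in full. In case (I) we do not determine which repetitions occur in the chain. In case (II) we do not prove that there are only countably many thin extensions. Remark \ref{rmk:left} isolates what is missing.

Here is the idea of the proof of Theorem \ref{gap}. Suppose there are arbitrarily small extensions. We amalgamate just enough copies of one of them to obtain an extension of definite size, and index the copies by the vertices of a cube. In the limit we get a thin pair on which the symmetries of the cube act. The theory of a thin pair turns out to be $\aleph_0$-stable, so a fixed point theorem attaches a canonical imaginary to each half of the cube. These imaginaries are indiscernible over the small model, which thinness forbids.

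\subsection*{History and background}

Morley's theorem \cite{Mor65} was extended to metric structures by Ben Yaacov \cite{BY05} and by Shelah and Usvyatsov \cite{SU11}. Noquez \cite{Noq17} showed that non-separably categorical theories have no Vaughtian pairs. Hanson \cite{Han20} carried part of the Baldwin--Lachlan analysis over to continuous theories that have strongly minimal sets, and found many obstructions to a literal translation. On the linear side, besides \cite{SU19}, Henson and Raynaud \cite{HR16} constructed categorical Banach spaces whose separable models are classified by a Hilbert dimension. These works on the geometry of models are the closest to ours. They assume a strongly minimal set or a Banach space, and we assume neither.

Several of our tools are borrowed. Saturated thick pairs are the beautiful pairs of Poizat \cite{Poi83}, studied in continuous logic in \cite{BY12,BBH14}. Reading geometry off the theory of a pair goes back to Buechler's work on strongly minimal sets \cite{Bue91}. Proposition \ref{noind} adapts the classical construction of two-cardinal models from indiscernibles. The first step of Proposition \ref{exist} is the topometric Cantor--Bendixson argument of \cite{BY08}. The use of weak compactness in stability theory follows \cite{BY14}.

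\section{Preliminaries}

\subsection{Context}
Throughout, $T$ is a complete non-separably categorical theory in a countable language $L$, with non-compact models. We work in a monster model $\fC$, and models are complete elementary submodels of $\fC$. We fix a copy $M_0$ of the prime model.

Our conventions are those of \cite{BBHU,BU10}, except that uniform limits of formulas are also called formulas. An \emph{open condition} is a finite conjunction of strict inequalities between formulas. An open condition with parameters in a structure is satisfied there as soon as it is satisfied in an elementary extension. Finite tuples carry the maximum metric, and $d(q,q')$ is the least distance between realizations of the types $q$ and $q'$.

\subsection{Prime and saturated models}
A type over $B$ is \emph{principal} if the distance to its set of realizations is a formula over $B$. Such a type is realized in every model containing $B$. A set is \emph{atomic} over $B$ if all its finite tuples have principal types over $B$.

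\begin{fct}[\cite{BY05,SU11}]\label{morley}
A countable complete theory which is categorical in some uncountable density is $\aleph_0$-stable, and its non-separable models are saturated.
\end{fct}

\begin{fct}[\cite{BY05,SU11,BBHU}; see also \cite{Han25}]\label{prime}
In a countable $\aleph_0$-stable theory, over every set $B$ there is a model which is prime and atomic over $B$. Any two separable models that are atomic over $B$ are isomorphic over $B$.
\end{fct}

We write $M[B]$ for a prime model over $M\cup B$. It can be placed inside any model containing $M\cup B$, and it is separable if $M$ and $B$ are.

A model $N$ is \emph{approximately $\aleph_0$-saturated} if for every finite tuple $b$ in $N$, every type $q(x,y)\supseteq\tp(b)$ and every $\eps>0$, some $(a',b')$ in $N$ realizes $q$ with $d(b,b')\le\eps$. Such a separable model is unique up to isomorphism \cite{BU07}.

\subsection{Independence}
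We use the forking calculus freely. A type $q$ over a model $M$ is definable, by formulas $d_q\ph$, and has a unique non-forking extension $q|Q$ to each $Q\succ M$. We have $a\ind_M b$ if and only if $\tp(b/Ma)$ is finitely satisfiable in $M$, and then $d(a,b)\ge d(a,M)$. Passing to non-forking extensions changes neither the distance between two types nor the \emph{radius} $\rad(q)=d(a,M)$, where $a\models q$. By local character, a type of a countable tuple has no chain of $\omega_1$ successive forking extensions.

\begin{lem}[Domination]\label{dom}
Let $M$ be a model, let $B\ind_M C$, and let $D$ be atomic over $M\cup B$. Then $BD\ind_M C$.
\end{lem}

\begin{proof}
Let $Y$ be the definable set of realizations of $\tp(e/MB)$, where $e$ is a finite tuple from $D$. Let $\ph(x,z)$ be a formula over $MB$. The formula $\sup_{x,x'\in Y}|\ph(x,z)-\ph(x',z)|$ vanishes on $M$. By finite satisfiability it vanishes on $C$. So $\tp(e/MB)$ has only one extension to $MBC$, and $e\ind_{MB}C$. Now use transitivity.
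\end{proof}

\begin{lem}\label{generate}
Let $M$ be a separable model, and let $I=(c_i)_{i<\omega}$ be a Morley sequence over $M$ in a non-algebraic type of a countable tuple. Let $q$ be the type of a finite tuple over $M$.
\begin{enumerate}
\item Every model containing $M\cup I$ realizes $q$.
\item For every $\eps>0$ there is $k$ such that $M[c_0\dots c_{k-1}]$ realizes a type within $\eps$ of $q$.
\end{enumerate}
\end{lem}

\begin{proof}
Extend $I$ to a Morley sequence $J$ of length $\omega_1$. The model $M[J]$ is not separable, so it contains some $b\models q$. The distance $\theta(x)$ to the realizations of $\tp(b/MJ)$ is a formula over $M$ and countably many members of $J$. Since $J$ is an indiscernible set, we may assume that these lie in $I$. Then $\tp(b/MI)$ is principal, which gives (1).

For (2), approximate $\theta$ within $\eps/4$ by a formula $\psi$ over some $Mc_0\dots c_{k-1}$. The model $M[c_0\dots c_{k-1}]$ contains $b'$ with $\psi(b')<\eps/2$, and so $\theta(b')<\eps$.
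\end{proof}

\begin{lem}\label{nonorth}
Let $Q$ be an $\aleph_1$-saturated model and let $a,b$ be tuples, neither contained in $Q$. Then some $a'\equiv_Q a$ forks with $b$ over $Q$.
\end{lem}

\begin{proof}
We may assume that $a$ and $b$ are single points. Choose a separable $M\prec Q$ with $ab\ind_M Q$, and a Morley sequence $(b_i)_{i<\omega}$ in $\tp(b/M)$. By Lemma \ref{generate}, a prime model over $M$ and this sequence contains some $a_1\equiv_M a$. Since $a_1\notin M$, Lemma \ref{dom} shows that $a_1$ forks with the sequence over $M$.

Let $n$ be least such that $a_1$ forks with $b_0\dots b_n$, and put $c=b_0\dots b_{n-1}$. Conjugating over $M$, we may assume that $c\in Q$ and $a_1b_n\ind_{Mc}Q$. Then $a_1\ind_M Q$ and $b_n\ind_M Q$, so $a_1\equiv_Q a$ and $b_n\equiv_Q b$. If $a_1\ind_Q b_n$, then $a_1\ind_M cb_n$, contrary to the choice of $n$. Finally, conjugate $b_n$ to $b$ over $Q$.
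\end{proof}

\section{Thin and thick pairs}

We regard a pair $(N,M)$ as a structure in the language $L_P$, which adds a predicate for the distance to $P=M$. Pairs form an elementary class, and one may quantify over $P$. In particular
\[
\delta(N/M)=\sup_{a\in N}d(a,M)
\]
is the value of a sentence. Longer chains of models are treated in the same way. The symbols $\tp$ and $\ind$ always refer to $T$. We record three observations.
\begin{itemize}
\item If $(N,M)\prec(N',M')$, then $N\ind_M M'$, by finite satisfiability.
\item If $q$ is a type over a separable submodel of $P$, then ``$x\models q|P$'' is expressed by countably many conditions
\[
\sup_{w\in P}|\ph(x,w)-d_q\ph(w)|=0 .
\]
\item We have $y\ind_P z$ if and only if, for every $L$-formula $\ph$, the following $L_P$-formula vanishes:
\begin{equation}\label{chi}
\chi_\ph(y,z)=\sup_{w\in P}\Big(\inf_{z'\in P}\ph(y,z',w)-\ph(y,z,w)\Big)^+ .
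\end{equation}
\end{itemize}

\begin{dfn}
A pair is \emph{thick} if it has an elementary extension $(N',M')$ in which $N'$ contains an infinite non-constant sequence that is $L$-indiscernible over $M'$. Otherwise it is \emph{thin}.
\end{dfn}

By compactness, this is a property of the complete theory of the pair. If $M$ is separable and $N$ is not, then $(N,M)$ is thick, by Fact \ref{morley}. If $M\prec Q\prec N$ and $(N,M)$ is thin, then so are $(Q,M)$ and $(N,Q)$.

\begin{prp}\label{beaut}
Let $(N,M)$ be an $\aleph_1$-saturated thick pair and let $B\subseteq N$ be countable. Then $N$ realizes every type over $M\cup B$ in countably many variables.
\end{prp}

\begin{proof}
Let $a\in\fC$ realize such a type. By local character there is a separable $(N_1,M_1)\prec(N,M)$ with $B\subseteq N_1$ and $aN_1\ind_{M_1}M$. We need $a'$ with $a'N_1\models\tp(aN_1/M_1)|P$. These are countably many conditions over $N_1$, so it suffices to satisfy them in an elementary extension $(N',M')$.

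Choose $(N',M')$ containing a non-constant sequence $I$ of length $\omega_1$ that is $L$-indiscernible over $M'$. There is a separable $M_2$ with $M_1\prec M_2\prec M'$ and $N_1I\ind_{M_2}M'$. Indeed, $I\ind_{M_2}M'$ as soon as this holds for the first $\omega$ terms of $I$, and local character lets us arrange $N_1\ind_{M_2I}M'$ as well.

The model $M_2[N_1I]\prec N'$ is not separable. So it contains some $a'\equiv_{N_1}a$ with $a'\ind_{N_1}M_2$. Since $N_1\ind_{M_1}M_2$, we get $a'N_1\ind_{M_1}M_2$. By domination $a'N_1\ind_{M_2}M'$. Hence $a'N_1\ind_{M_1}M'$, as required.
\end{proof}

\begin{lem}[Change of base]\label{change}
Let $(A,M)$ be a separable pair, let $Q\succ M$ be separable with $Q\ind_M A$, and put $C=Q[A]$. There is an elementary extension $(A^*,M^*)$ of $(A,M)$ with $Q\prec M^*$, $C\prec A^*$ and $C\ind_Q M^*$. Consequently:
\begin{enumerate}
\item $d(y,Q)=d(y,M^*)$ for all $y\in C$, so $\delta(C/Q)\le\delta(A/M)$;
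\item if $(A,M)$ is thin, then so is $(C,Q)$.
\end{enumerate}
\end{lem}

\begin{proof}
Take $(A^*,M^*)$ to be $\aleph_1$-saturated. Then $M^*$ contains a copy of $Q$ over $M$. By stationarity this is a copy over $A$. After conjugating we may assume that $Q\prec M^*$ and, by primeness, that $C\prec A^*$. Since $A\ind_Q M^*$, domination gives $C\ind_Q M^*$, and (1) follows.

By \eqref{chi}, the independence persists in elementary extensions of the structure $(A^*,M^*,C,Q)$. In such an extension, a sequence in $C$ that is indiscernible over $Q$ is indiscernible over $M^*$, by stationarity. This proves (2).
\end{proof}

We now show that the large model of a thin pair is generated over the small one by a countable set, uniformly in elementary extensions.

\begin{dfn}
A separable pair $(N^\circ,M^\circ)$ is a \emph{base} if, in every elementary extension $(N,M)$, no proper elementary submodel of $N$ contains $M\cup N^\circ$.
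\end{dfn}

In this situation $N$ is prime and atomic over $M\cup N^\circ$.

\begin{prp}\label{base}
Every separable thin pair has an elementary extension which is a base. Hence, in an $\aleph_1$-saturated thin pair $(N,M)$, there is a countable $\bar z\subseteq N$ such that no proper elementary submodel of $N$ contains $M\bar z$.
\end{prp}

\begin{proof}
Suppose that no elementary extension of the separable thin pair $(A,E)$ is a base. Let $q$ be the type over $E$ of an infinite Morley sequence in a non-algebraic type. We build a continuous elementary chain of separable pairs $(A_\alpha,E_\alpha)$, $\alpha<\omega_1$, starting with $(A,E)$. Along with it we build increasing types $q_\alpha$ over $A_\alpha$ such that $q_\alpha$ extends $q|E_\alpha$ and $q_{\alpha+1}$ is a forking extension of $q_\alpha$. This will contradict local character.

Start with $q|A$, and take closures of unions at limits. At stage $\alpha$, the type $q_\alpha$ is not realized in $A_\alpha$, since the pair is thin. As $(A_\alpha,E_\alpha)$ is not a base, it has an elementary extension $(N,M)$ with a proper submodel $Q\prec N$ containing $M\cup A_\alpha$. We may take $(N,Q,M)$ to be $\aleph_1$-saturated.

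Let $a\models q_\alpha|Q$. Then $a$ is not contained in $Q$. From $a\ind_{A_\alpha}M$ and $A_\alpha\ind_{E_\alpha}M$ we get $a\models q|M$. By Lemma \ref{nonorth} we may move $a$ over $Q$ so that it forks with $N$ over $Q$, hence over $A_\alpha$. Choose a separable $(A_{\alpha+1},E_{\alpha+1})\prec(N,M)$ which contains $A_\alpha$ and witnesses this forking. Put $q_{\alpha+1}=\tp(a/A_{\alpha+1})$.

For the last assertion, embed a base elementarily into $(N,M)$.
\end{proof}

\begin{cor}\label{tower}
If $M\prec Q\prec N$ and both $(Q,M)$ and $(N,Q)$ are thin, then $(N,M)$ is thin.
\end{cor}

\begin{proof}
We may assume that the triple is $\aleph_1$-saturated. Then $Q$ is atomic over $M\bar z$ for some countable $\bar z$. If $(N,M)$ were thick, Proposition \ref{beaut} would give in $N$ an infinite non-constant Morley sequence $I$ over $M$ with $I\ind_M\bar z$. By domination $I\ind_M Q$. So $I$ would be indiscernible over $Q$.
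\end{proof}

\begin{cor}\label{stable}
The complete theory of a thin pair is $\aleph_0$-stable.
\end{cor}

\begin{proof}
Let $(N^\circ,M^\circ)$ be a base with this theory. By Fact \ref{morley} it suffices to show that any two of its elementary extensions $(N,M)$ and $(N',M')$ of density $\aleph_1$ are isomorphic over $N^\circ$. By thinness, $M$ and $M'$ have density $\aleph_1$. They are therefore saturated, and isomorphic over $M^\circ$. By stationarity, this isomorphism together with the identity on $N^\circ$ is an elementary map. It extends to an elementary embedding of $N$ into $N'$, because $N$ is prime over $M\cup N^\circ$. The image contains $M'\cup N^\circ$, so it is all of $N'$.
\end{proof}

Stability lets us extend the defining property of thin pairs to imaginaries of the pair.

\begin{prp}\label{noind}
Let $(N,M)$ be a thin pair. No imaginary sort of the $L_P$-structure $(N,M)$ contains an infinite non-constant sequence that is $L_P$-indiscernible over $M$.
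\end{prp}

\begin{proof}
Suppose there is one. Passing to an elementary extension, we may stretch it to $(e_i)_{i<\omega_1}$. Let $(N_1,M_1)\prec(N,M)$ be separable and contain $e_i$ for $i<\omega$. By Corollary \ref{stable} and Fact \ref{prime}, there is $(N_2,M_2)\prec(N,M)$ which is $L_P$-atomic over $B=M_1\cup\{e_i:i<\omega_1\}$. It is not separable. We show that $M_2=M_1$, which contradicts thinness.

Let $m\in M_2$, and let $\theta(x)$ be the distance to the realizations of the $L_P$-type of $m$ over $B$. Approximate $\theta$ within $\eps$ by a formula $\psi(x,\bar e)$ over $M_1$, where $\bar e$ is a finite subsequence of $(e_i)$. Take $\bar e'$ of the same order type among the first $\omega$ terms. By indiscernibility, $\psi(x,\bar e)=\psi(x,\bar e')$ for all $x\in M$.

Since $\psi(m,\bar e')\le\eps$, there is $m'\in M_1$ with $\psi(m',\bar e')<2\eps$. Then $\theta(m')<3\eps$. As $m'\in B$, all realizations of the type of $m$ are at the same distance from $m'$. Hence $d(m,m')<3\eps$. Since $\eps$ is arbitrary, $m\in M_1$.
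\end{proof}

\section{Firm types}

For types $q,q'$ over a model $Q$ and an $L$-formula $\ph(x,w)$, put
\[
\|q-q'\|_\ph=\sup_{b\in Q}|\ph(x,b)^q-\ph(x,b)^{q'}| .
\]
This is the distance between their $\ph$-canonical bases. It is unchanged by non-forking extension.

\begin{dfn}
A type $q$ of a finite tuple over a model $M$ is \emph{firm} if for every $\eps>0$ there are a finite set $\Phi$ of formulas and $\gamma>0$ with the following property. Whenever $Q\succ M$ and $q'$ is a type over $Q$ with $\|q'-q|Q\|_\ph<\gamma$ for all $\ph\in\Phi$, we have $d(q',q|Q)\le\eps$.
\end{dfn}

By amalgamation, $q$ is firm if and only if any given non-forking extension of $q$ to a model is firm. If all types over models are firm, then $T$ is strongly finitely based. Note that the hypothesis on $q'=\tp(y/Q)$ is an open $L_P$-condition on $y$, with $P=Q$ and parameters in $M$.

Firm types will play the part of the generic type of a strongly minimal set. We first find one over the prime model.

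\begin{prp}\label{exist}
There is $p\in S_1(M_0)$, of radius $\rho>0$, with the following property. For every $\eps>0$ there are $r'<\rho$ and a formula $u(x)$ over $M_0$ with $u^p<1$ such that, for all $Q\succ M_0$ and all $y$,
\[
u(y)<1\ \text{ and }\ d(y,Q)>r'\quad\Longrightarrow\quad d(\tp(y/Q),\,p|Q)\le\eps .
\]
In particular $p$ is firm.
\end{prp}

\begin{proof}
Every non-empty $Z\subseteq S_1(M_0)$ has non-empty relatively open subsets of arbitrarily small diameter. Otherwise, lower semicontinuity of $d$ yields a binary tree of open sets whose branches give continuum many uniformly separated types, contrary to $\aleph_0$-stability.

Using this, choose open sets $U_n$ and numbers $0<r_0<r_1<\dots$ such that the closure of $U_{n+1}$ lies in $U_n$, and
\[
Y_n=\{q\in U_n:\rad(q)>r_n\}
\]
is non-empty and has diameter at most $2^{-n}$. (Given $Y_n$, pick $q\in Y_n$, take $r_{n+1}$ strictly between $r_n$ and $\rad(q)$, and shrink.) Points chosen from the sets $Y_n$ converge in distance to a type $p$. It lies in every $U_n$, and $\rad(p)\ge r_{n+1}>r_n$. So $p\in Y_n$ for all $n$.

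Fix $n$, put $\eps=2^{-n}$, and write $U_n=\{u<1\}$. It suffices to show that, over any $Q\succ M_0$, two types $q,q'$ which satisfy $u<1$ and have radius greater than $r_n$ are within $\eps$ of each other. Suppose not. We may assume that $Q$ is separable. By compactness there are formulas $\psi(x,c)$ and $\psi'(x,c)$, with $c$ a finite tuple in $Q$, which are negative on $q$ and $q'$ respectively and satisfy
\begin{equation}\label{sep}
\inf_{x,x'}\max\{\psi(x,c),\ \psi'(x',c),\ d(x,x')-\eps\}>0 .
\end{equation}

Take a non-separable $N\succ M_0$, so that $(N,M_0)$ is thick, and an $\aleph_1$-saturated extension $(N^*,M^*)$. Embed $Q$ in $M^*$ over $M_0$. By Proposition \ref{beaut}, $N^*$ realizes $q|M^*$ and $q'|M^*$. Thus there are $c\in P$ and $y,y'$ satisfying \eqref{sep} and the open conditions
\[
\psi(y,c),\ \psi'(y',c)<0,\qquad u(y),\ u(y')<1,\qquad d(y,P),\ d(y',P)>r_n .
\]
Such elements then exist in $(N,M_0)$. Their types $\tp(y/M_0)$ and $\tp(y'/M_0)$ lie in $Y_n$ and are more than $\eps$ apart, a contradiction.

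Firmness follows because $|\rad(q)-\rad(q')|\le\|q-q'\|_\ph$ for the formula $\ph(x,w)=d(x,w)$.
\end{proof}

We fix this $p$ and its radius $\rho$ for the rest of the paper. The next result needs no saturation.

\begin{prp}\label{realize}
Let $(N,M)$ be a thick pair and let $q(x,y)$ be a firm type over $M$. Suppose that the (possibly empty) tuple $b\in N$ realizes the restriction of $q$ to $y$. Then for every $\eps>0$ there is a realization $(a',b')$ of $q$ in $N$ with $d(b,b')\le\eps$.
\end{prp}

\begin{proof}
Let $O_k$ be the open $L_P$-condition that firmness provides for $\eps_k=2^{-k-2}\eps$. Let $(N^*,M^*)$ be an $\aleph_1$-saturated elementary extension. Since $b\ind_M M^*$, Proposition \ref{beaut} gives $a\in N^*$ with $(a,b)\models q|M^*$. So some tuple $c_0=(a_0,b)$ in $N$ satisfies $O_0$.

Suppose that $c_k\in N$ satisfies $O_k$. Then $q|M^*$ has a realization within $\eps_k$ of $c_k$. By Proposition \ref{beaut} there is one in $N^*$, and it satisfies $O_{k+1}$. Hence some $c_{k+1}\in N$ satisfies $O_{k+1}$ and $d(c_k,c_{k+1})<2\eps_k$. The limit of the $c_k$ realizes $q$ and is within $\eps$ of $c_0$.
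\end{proof}

\section{The gap theorem}

For a separable pair $(A,E)$, let $A^{(k)}$ be the prime model over $k$ copies of $A$ that are independent over $E$. It embeds over $E$ into the top of a tower of $k$ steps, each obtained from $(A,E)$ by a change of base. Lemma \ref{change} and Corollary \ref{tower} therefore give
\begin{equation}\label{power}
\delta(A^{(k)}/E)\le k\,\delta(A/E),\qquad (A,E)\text{ thin}\ \Rightarrow\ (A^{(k)},E)\text{ thin}.
\end{equation}
By Lemma \ref{generate}, some power of any proper extension approximately realizes $p$. The heart of the paper is that the exponent does not depend on the extension.

\begin{thm}\label{uniform}
For every $\eps>0$ there is $k$ such that, for every proper separable pair $(A,E)$ with $M_0\prec E$, the model $A^{(k)}$ realizes a type within $\eps$ of $p|E$.
\end{thm}

\begin{proof}
We may assume that $\eps<\rho$. Take $u$ and $r'$ from Proposition \ref{exist}, and fix $r$ with $r'<r<\rho$. Call $y$ \emph{large over} $Q\succ M_0$ if $u(y)<1$ and $d(y,Q)>r$. This is an open $L_P$-condition. It holds for realizations of $p|Q$, and it implies that $\tp(y/Q)$ is within $\eps$ of $p|Q$.

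By Lemma \ref{generate}, for each $(A,E)$ there is a least $k$ such that $A^{(k)}$ contains a point that is large over $E$. We must bound these numbers. Suppose instead that there are pairs $(A_n,E_n)$, $n\ge1$, for which the least such number $k_n$ exceeds $2^n$.

\smallskip
\emph{Step 1: cubes of small extensions.}
Put $m_n=\lceil k_n/2^{n-1}\rceil$ and $S_n=\{\pm1\}^n\times\{1,\dots,m_n\}$. Then
\[
k_n\le\tfrac12|S_n|\le 2(k_n-1).
\]
Build a tower $E_n=Q_n^0\prec\dots\prec Q_n^4$, where $Q_n^{j+1}$ is prime over $Q_n^j$ and a copy of $A_n^{(k_n-1)}$ that is independent from $Q_n^j$ over $E_n$. By Lemma \ref{change} and the minimality of $k_n$,
\begin{equation}\label{nolarge}
\text{no point of $Q_n^{j+1}$ is large over $Q_n^j$.}
\end{equation}
The model $Q_n^4$ contains $4(k_n-1)\ge|S_n|$ independent copies of $A_n$. Choose such copies $(A_{n,s})_{s\in S_n}$, and let $N_n\prec Q_n^4$ be prime over their union.

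\smallskip
\emph{Step 2: the halves of the cube.}
For $i\le n$ and $\sigma=\pm1$, let $B_n(i,\sigma)$ be the union of those $A_{n,s}$ for which the $i$th sign of $s$ is $\sigma$. Let $X_n(i,\sigma)$ be the set of all $y\in N_n$ which are large over $E_n$ and have principal type over $B_n(i,\sigma)$. It is non-empty because $\frac12|S_n|\ge k_n$.

Let $K_n\prec N_n$ be prime over $B_n(1,+)$. We claim that
\begin{align}
y\in X_n(1,-)&\ \Longrightarrow\ y\ind_{E_n}K_n,\label{minus}\\
y\in X_n(1,+)&\ \Longrightarrow\ d(y,K_n)\le r'.\label{plus}
\end{align}
The first follows from two applications of domination. For the second, suppose that $d(y,K_n)>r'$. By Proposition \ref{exist} there is $y'\models p|K_n$ with $d(y,y')\le\eps$. Now $y'\ind_{E_n}B_n(1,+)$, so $y'\ind_{E_n}y$ by domination. Hence $d(y,y')\ge d(y',E_n)=\rho>\eps$, a contradiction.

\smallskip
\emph{Step 3: a formula that sees a half.}
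Take the ultraproduct of these structures along a non-principal ultrafilter, and denote the resulting models by $E,K,N,Q^j$. The structure with predicates for all of them is $\aleph_1$-saturated. Let $X(i,\sigma)\subseteq N$ be the non-empty set of points represented by sequences from the sets $X_n(i,\sigma)$.

By \eqref{nolarge}, no point of $Q^{j+1}$ is large over $Q^j$. A thick pair would realize $p$ over its small model, by Proposition \ref{realize}. So each $(Q^{j+1},Q^j)$ is thin. By Corollary \ref{tower}, the pairs $(N,E)$ and $(K,E)$ are thin.

By Proposition \ref{base}, $K$ is atomic over $E\bar z$ for some countable $\bar z\subseteq K$. Consider any $y\in N$ with $d(y,K)\le r'$ and $d(y,E)\ge r$. It forks with $K$ over $E$, so by domination it forks with $\bar z$ over $E$. Thus one of the formulas \eqref{chi} is positive at $y$ and a finite part of $\bar z$. By saturation, finitely many such formulas, with one positive lower bound $c$, suffice for all such $y$. Let $\chi(y,z)$ be their maximum, where $z$ is a finite part of $\bar z$. By \eqref{plus} and \eqref{minus},
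\begin{equation}\label{sees}
\chi(\cdot,z)\ge c\ \text{ on }X(1,+),\qquad \chi(\cdot,z)=0\ \text{ on }X(1,-).
\end{equation}

\smallskip
\emph{Step 4: averaging.}
Let $W$ be the group of signed permutations of $\{1,2,\dots\}$ with finite support. It acts on the symbols $(i,\sigma)$. For all large $n$, a given $w\in W$ acts on $S_n$, and so induces an elementary permutation of $\bigcup_s A_{n,s}$ over $E_n$. By the uniqueness in Fact \ref{prime}, this extends to an automorphism of $N_n$.

Let $G$ be the group of all sequences $(g_n)$, where $g_n$ is an automorphism of $N_n$ over $E_n$, which induce one and the same $w\in W$ for all large $n$. Then $G$ maps onto $W$. It acts on the pair $(N,E)$ by automorphisms fixing $E$ pointwise, and
\[
gX(i,\sigma)=X(w(i,\sigma)).
\]
Let $\Gamma\le G$ be the stabilizer of the symbol $(1,+)$. It also fixes $(1,-)$. So \eqref{sees} remains true with $gz$ in place of $z$, for every $g\in\Gamma$.

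Let $V$ be the Banach space of $L_P$-formulas in the variable $y$ with parameters in $N$, under the supremum norm. The group $G$ acts on $V$ by linear isometries. By Corollary \ref{stable} the formula $\chi$ is stable. Grothendieck's double limit criterion then shows that $\{\chi(\cdot,gz):g\in\Gamma\}$ is relatively weakly compact in $V$; see \cite{BY14}. By Krein's theorem its closed convex hull is weakly compact. Ryll-Nardzewski's theorem \cite{RN67} says that a group of affine isometries of a non-empty weakly compact convex set has a fixed point. We obtain a $\Gamma$-invariant $f\in V$ with
\[
f\ge c\ \text{ on }X(1,+),\qquad f=0\ \text{ on }X(1,-).
\]

Put $f_{i,\sigma}=gf$, for any $g\in G$ that sends $(1,+)$ to $(i,\sigma)$. This is well defined because $f$ is $\Gamma$-invariant, and $G$ permutes the $f_{i,\sigma}$ as it permutes their indices. The function $f_{1,-}$ vanishes on $X(1,+)$, so $f_{1,-}\ne f_{1,+}$. It follows that $f_{1,+}\ne f_{2,+}$. Indeed, if they were equal, changing the first sign alone would give $f_{1,-}=f_{2,+}=f_{1,+}$.

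Let $e_i$ be the canonical parameter of $f_{i,+}$. All the $e_i$ lie in one imaginary sort of $(N,E)$, and the sequence $(e_i)$ is not constant. Every permutation of finitely many $e_i$ is induced by an automorphism of the pair fixing $E$ pointwise. So $(e_i)$ is $L_P$-indiscernible over $E$. This contradicts Proposition \ref{noind}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{gap}]
Take $k$ from Theorem \ref{uniform} for $\eps=\rho/2$. Every proper pair has a separable elementary subpair $(A,E)$, and after conjugating we may assume that $M_0\prec E$. Then $\delta(A^{(k)}/E)\ge\rho/2$, so $\delta(A/E)\ge\rho/2k$ by \eqref{power}. Any positive $\eta<\rho/2k$ will do.
\end{proof}

\section{On the Baldwin--Lachlan problem}

Theorem \ref{gap} makes properness of an extension an elementary condition, so compactness can now be applied to it. The \emph{length} of a pair $(N,M)$ is the supremum of the $n$ for which there is a strictly increasing chain $M=Q_0\prec\dots\prec Q_n=N$.

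\begin{prp}\label{finite}
Let $(N,M)$ be a thin pair, with complete theory $\Sigma$.
\begin{enumerate}
\item The models of $\Sigma$ have bounded length. In particular, $N$ is reached from $M$ by finitely many minimal extensions.
\item $N$ is prime over $M$ and a finite tuple.
\item If $M$ is separable, then $N$ is determined up to isomorphism over $M$ by the theory of the pair with constants for $M$.
\end{enumerate}
\end{prp}

\begin{proof}
(1) Suppose the lengths are unbounded. By Theorem \ref{gap} and compactness, some $\aleph_1$-saturated model $(N',M')$ of $\Sigma$ has a strictly increasing chain $(Q_\alpha)_{\alpha<\omega_1}$ of intermediate models. Take $\bar z$ as in Proposition \ref{base}. Then $N'$ is atomic over $Q_\alpha\bar z$ for each $\alpha$. If $\bar z\ind_{Q_\alpha}Q_{\alpha+1}$, domination gives $N'\ind_{Q_\alpha}Q_{\alpha+1}$, which is absurd. So $\bar z$ forks at every step, contrary to local character.

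(2) Let $(N^\circ,M^\circ)\models\Sigma$ be a base. Its elementary diagram is inconsistent with the existence of an elementary submodel $Q$ which contains $P$ and $N^\circ$ and from which some point has distance at least $\eta$. By compactness there are a finite tuple $z$ in $N^\circ$ and an open $L_P$-condition $O(x)$, true of $z$, such that no model of $\Sigma$ has such a $Q$ containing $P$ and a solution of $O$. The pair $(N,M)$ contains a solution $a$ of $O$. By Theorem \ref{gap}, no proper elementary submodel of $N$ contains $Ma$. Hence $N=M[a]$.

(3) By Corollary \ref{stable}, the theory of the pair with constants for $M$ has a prime model. It embeds into $(N,M)$ as some $(N',M)\prec(N,M)$, and it suffices to show that $N'=N$. Let $\ell$ be the greatest length of a model of $\Sigma$. By the Keisler--Shelah theorem \cite{BBHU}, some ultrapower of $(N',M)$ has length $\ell$. If $N'\ne N$, then the corresponding ultrapower of $(N,M)$ has greater length, which is impossible.
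\end{proof}

Next we show that a single proper thin pair forces all types to be firm. We use the following criterion, which is immediate from the definition. A type $q$ over a separable model $M$ is firm if, whenever $Q_i\succ M$ and $b_i$ are such that $\|\tp(b_i/Q_i)-q|Q_i\|_\ph\to0$ for all $\ph$, we have
\[
\lim_\cU d(\tp(b_i/Q_i),\,q|Q_i)=0 .
\]
Here $\cU$ is a fixed non-principal ultrafilter on $\omega$. In the ultrapower of $\fC$, write $Q^*=\prod_\cU Q_i$ and $b^*=[b_i]$. Then $b^*\models q|Q^*$ if and only if the numbers $\|\tp(b_i/Q_i)-q|Q_i\|_\ph$ tend to $0$ along $\cU$ for all $\ph$. The pair $(\fC^\cU,Q^*)$ is thick and $\aleph_1$-saturated.

\begin{lem}\label{closure}
Let $M$ be separable and $q=\tp(b/M)$. Suppose that for every $\eps>0$ there are finite tuples $a,b'$ such that $\tp(a/M)$ is firm, $\tp(b'/Ma)$ is principal and $d(b,b')\le\eps$. Then $q$ is firm.
\end{lem}

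\begin{proof}
Take $Q_i$ and $b_i$ as in the criterion, and $a,b'$ for a given $\eps$. By Proposition \ref{beaut} there is $a^*=[a_i]$ with $a^*b^*\models\tp(ab/M)|Q^*$. Since $\tp(a/M)$ is firm, we may choose the representatives $a_i$ to realize $\tp(a/M)|Q_i$.

Let $\theta(x,a)$ be the distance to the realizations of $\tp(b'/Ma)$. Then $\lim_\cU\theta(b_i,a_i)=\theta(b,a)\le\eps$. So there are $b_i'$ with $a_ib_i'\equiv_M ab'$ and $\lim_\cU d(b_i,b_i')\le\eps$. By domination, $b_i'$ realizes $\tp(b'/M)|Q_i$, which is within $\eps$ of $q|Q_i$. The limit in the criterion is thus at most $2\eps$.
\end{proof}

\begin{prp}\label{sfb}
If $T$ has a proper thin pair, then every type of a finite tuple over a model is firm.
\end{prp}

\begin{proof}
Let $p^{(n)}$ be the type over $M_0$ of $n$ independent realizations of $p$. By Lemmas \ref{generate}(2) and \ref{closure}, it suffices to show that every $p^{(n)}$ is firm. Assume that $q=p^{(n)}$ is firm. Let $Q_i\succ M_0$ and $(b_i,a_i)$ be as in the criterion for $p^{(n+1)}$, and fix $\eps>0$.

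By \eqref{power} and Lemma \ref{generate}, there is a separable thin pair $(C,M)$ with $M_0\prec M$, together with $c\in C$ and $b\models q|M$, such that $d(b,c)\le\eps$. By Proposition \ref{base} we may take $(C,M)$ to be a base. Let $R=M[b]$.

We make two harmless changes. First, we enlarge each $Q_i$, extending $\tp(b_ia_i/Q_i)$ without forking, so that $Q_i$ becomes the small model of an elementary extension of $(C,M)$. Second, since $q$ is firm, we move $b_i$ by a distance tending to $0$ so that $b_i\models q|Q_i$.

Choose $R_i$ and $C_i\ni c_i$ such that
\[
(b_i,R_i,C_i,c_i)\equiv_M(b,R,C,c),\qquad C_i\ind_{R_i}Q_ia_i .
\]
By domination $R_i\ind_M Q_i$, and so $C_i\ind_M Q_i$. By stationarity there is a model $D_i$ with $(C_i,M)\prec(D_i,Q_i)$.

Pass to the ultraproduct. Let $D^*=\prod_\cU D_i$, and let $R^*$ and $C^*$ be the separable copies of $R$ and $C$ obtained as limits of the $R_i$ and $C_i$. Since $b^*a^*\models p^{(n+1)}|Q^*$, we have $b^*\ind_M Q^*a^*$. By domination $R^*\ind_M Q^*a^*$. The types $\tp(C_i/R_iQ_ia_i)$ are all given by one defining scheme over $R_i$, so $C^*\ind_{R^*}Q^*a^*$. Together these give $C^*\ind_M Q^*a^*$, whence $a^*\ind_{Q^*}C^*$.

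Now $(C^*,M)$ is a base and $(C^*,M)\prec(D^*,Q^*)$, so $D^*$ is atomic over $Q^*C^*$. By domination $a^*\models p|D^*$. Since $p$ is firm, there are $a_i'\models p|D_i$ with $\lim_\cU d(a_i,a_i')=0$. The type of $(c_i,a_i')$ over $Q_i$ is within $\eps$ of $p^{(n+1)}|Q_i$, and $d(b_i,c_i)\le\eps$. The limit in the criterion is therefore at most $2\eps$.
\end{proof}

We can now put the pieces together.

\begin{proof}[Proof of Theorem \ref{main}]
(I) Let $N$ be a model. We may assume that $M_0\prec N$. Let $I$ be any maximal set of realizations of $p$ in $N$ that is independent over $M_0$, and take $M=M_0[I]\prec N$. If $M\ne N$, then $(N,M)$ is thick, so $N$ realizes $p|M$ by Proposition \ref{realize}. This contradicts the maximality of $I$. Hence $N=M_0[I]$. If $N$ is separable, then $I$ is countable, and $|I|$ determines $N$ by Fact \ref{prime}. Write $M_n$ for the model with $|I|=n\le\omega$.

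To see that $M_\omega$ is approximately $\aleph_0$-saturated, put $N_0=M_0$ and $N_{k+1}=N_k[a_k]$, where $a_k\models p|N_k$. The closure $N$ of the union contains an infinite independent set of realizations of $p$, so $N\cong M_\omega$. By Lemma \ref{generate}, $N$ realizes all types over each $N_k$. Given $b\in N$ and any finite tuple $a\in\fC$, choose $k$ with $d(b,N_k)<\eps/2$, and realize $\tp(ab/N_k)$ in $N$ by $a'b'$. Then $d(b,b')<\eps$.

(II) By Proposition \ref{sfb} all types over models are firm, so $T$ is strongly finitely based. Let $N\succ M_0$ be separable. If $(N,M_0)$ is thick, then $N$ is approximately $\aleph_0$-saturated by Proposition \ref{realize}. If it is thin, apply Proposition \ref{finite}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Parts (1) and (2) are immediate from Theorem \ref{main}. In case (II), part (3) follows from Proposition \ref{finite}.

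In case (I), suppose that $M_1$ is not a minimal extension of $M_0$. Every proper extension of $M_0$ contains a copy of $M_1$ over $M_0$. So there is a strictly decreasing chain $M_1=N_0\succ N_1\succ\cdots$ of such copies. By Proposition \ref{realize}, choose $a_i\in N_i$ realizing $p|N_{i+1}$. The $a_i$ are independent over $M_0$. Thus every proper separable extension of $M_0$ contains an infinite independent set of realizations of $p$, and is isomorphic to $M_\omega$. So $T$ has at most two separable models.
\end{proof}

We close with what remains to be done.

\begin{rmk}\label{rmk:left}
By Theorem \ref{main}, $T$ has at most countably many separable models provided that each separable model has at most countably many minimal thin extensions, up to isomorphism over it. We expect that a model has at most one minimal extension, but we have not proved this. For the exact count one would also have to control the repetitions in case (I). The extreme possibility there is that every proper separable extension of the prime model is saturated. We know of no such theory.
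\end{rmk}

\begin{rmk}
Theorem \ref{main} provides finite towers of minimal extensions, but says nothing about their geometry. In view of \cite{SU19} and of the classical theory, it is natural to ask whether every theory with a proper thin pair is governed by a discrete strongly minimal set or by a Hilbert space.
\end{rmk}

\end{document}
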